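\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{defi}[lem]{Definition}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cov}{{\sf Cov}}
\newcommand{\NB}{{\sf Cov}^{\rm nb}}
\newcommand{\tc}{t_{\rm cov}}
\newcommand{\tnb}{t^{\rm nb}_{\rm cov}}
\newcommand{\Hit}{{\sf Hit}}
\newcommand{\Front}{{\sf Front}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf Non-backtracking random walks cover regular graphs faster}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A non-backtracking random walk is a simple random walk which is never allowed to undo its last step. On a random $d$-regular graph, Cooper and Frieze showed that this rule multiplies the cover time by $(d-2)/(d-1)$, asymptotically. We prove that it shortens the expected cover time of \emph{every} finite connected $d$-regular graph with $d\geq 3$, both from a uniform start and from the worst start. The ratio of the two cover times always lies between $1-2/d$ and $1$, and from a uniform start it is at most $1-1/d+O(d^{-2})$.

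On arbitrary graphs of minimum degree at least $3$, we prove that the two cover times agree up to universal constants, which extends the Ding--Lee--Peres theorem to non-backtracking walks. The proofs rest on exact formulas involving the first entrance tree of the non-backtracking walk, and the order in which an independent reversible walk discovers the vertices.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite connected simple graph with $n$ vertices, whose degrees $d_x$ are all at least $3$. Put $m=\sum_x d_x$ and $\pi(x)=d_x/m$. For a path in $G$ and a non-empty set $S\subset V$, let $T_S\geq 0$ be the first time at which the path is in $S$, and write $T_v$ for $T_{\{v\}}$. The path has covered $G$ at time $\max_v T_v$.

\begin{defi}
The non-backtracking walk with initial law $\mu$ is the process $(X_t,t\geq 0)$ in which $X_0$ has law $\mu$, $X_1$ is a uniform neighbour of $X_0$, and, for $t\geq 1$ and given the past, $X_{t+1}$ is uniform among the neighbours of $X_t$ other than $X_{t-1}$.
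\end{defi}

Denote by $\NB(\mu)$ the expectation of $\max_vT_v$ for this walk, and by $\Cov(\mu)$ the same expectation for the simple random walk. Writing $x$ for the Dirac mass at $x$, set
\[
\tc=\max_x\Cov(x),\qquad \tnb=\max_x\NB(x).
\]
On most regular graphs these two numbers are known to first order.

\begin{theo}[Cooper--Frieze, \cite{CF05} and \cite{CF16}]\label{theo:CF}
Fix $d\geq3$, and let $G$ be a uniform $d$-regular graph on $n$ vertices. With high probability as $n\to\infty$,
\[
\tc\sim\frac{d-1}{d-2}\,n\log n,\qquad \tnb\sim n\log n .
\]
\end{theo}

For other measures of efficiency, the advantage of the non-backtracking walk does not depend on the graph being random. Alon, Benjamini, Lubetzky and Sodin \cite{ABLS} established it for the mixing rate on regular expanders, and Neal \cite{Neal} for the asymptotic variance of empirical averages. This raises the question whether the non-backtracking walk also covers every regular graph faster. To our knowledge the question was open, and our main result answers it.

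\begin{theo}\label{theo:reg}
Let $G$ be \textbf{any} finite connected $d$-regular graph, with $d\geq 3$. Then
\begin{equation}\label{eq:main}
\NB(\pi)<\Cov(\pi)\qquad\text{and}\qquad \tnb<\tc .
\end{equation}
Moreover, with $\gamma_d=\frac{27(d^2-1)}{32\,d\,(d-2)^2}$,
\begin{equation}\label{eq:refined}
\NB(\pi)\leq\Big(1-\frac{1-\gamma_d}{d}\Big)\Cov(\pi)+\frac{1+\gamma_d}{d},
\end{equation}
and, for every initial law $\mu$,
\begin{equation}\label{eq:lower}
\NB(\mu)>\Big(1-\frac2d\Big)\Cov(\mu).
\end{equation}
\end{theo}

When the degrees are not constant, we obtain a comparison in which the maximum degree plays no role.

\begin{theo}\label{theo:gen}
Let $G$ be a finite connected graph (\textbf{regular or not}) with minimum degree $\delta\geq3$. Then
\[
\frac{\delta-2}{\delta}\leq\frac{\NB(\pi)}{\Cov(\pi)}\leq\frac{\delta+1}{\delta-2}
\qquad\text{and}\qquad \frac16\leq\frac{\tnb}{\tc}\leq 5 .
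\]
\end{theo}

\noindent$\bullet$ Since $\gamma_d=O(1/d)$ and $\Cov(\pi)\geq d$, the bound \eqref{eq:refined} gives $\NB(\pi)/\Cov(\pi)\leq1-1/d+O(d^{-2})$, uniformly over $d$-regular graphs. Theorem \ref{theo:CF} and Remark \ref{rem:K} show that the term $1/d$ cannot be improved.

\noindent$\bullet$ The constant in \eqref{eq:lower} is asymptotically attained by the two-dimensional torus $(\Z/N\Z)^2$, for which we obtain $\tnb\sim\frac2\pi(N\log N)^2$ (Corollary \ref{cor:torus}).

\noindent$\bullet$ Ding, Lee and Peres \cite{DLP} proved that $\tc$ equals $|E|(\E\max_v\eta_v)^2$ up to universal constants, where $\eta$ is the Gaussian free field of $G$ pinned at a vertex. They also proved that $\tc$ can be approximated within a constant factor in deterministic polynomial time. By Theorem \ref{theo:gen}, both statements hold for $\tnb$ on all graphs of minimum degree at least $3$.

\noindent$\bullet$ We do not know whether \eqref{eq:main} remains true on irregular graphs, nor what the best constant in \eqref{eq:refined} is for a given $d$.

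\noindent$\bullet$ Hitting times of non-backtracking walks are studied by Fasino, Tonetto and Tudisco \cite{FTT}, and Hermon \cite{Her} compares the two walks from the point of view of recurrence.

\begin{rem}\label{rem:K}
Let $H_k=1+1/2+\dots+1/k$, and take for $G$ the complete graph, so that $d=n-1$. When $k$ vertices are still unvisited, the simple walk finds one of them with probability $k/(n-1)$ at each step. After its first step, the non-backtracking walk does so with probability $k/(n-2)$. Hence, from any start,
\[
\Cov=1+(n-1)H_{n-2},\qquad \NB=1+(n-2)H_{n-2}=\Big(1-\frac1d\Big)\Cov+\frac1d .
\]
This is \eqref{eq:refined} with equality and with $\gamma_d$ replaced by $0$.
\end{rem}

Here is where the difficulty lies. Erasing the backtracking steps of a simple walk on a regular graph gives a non-backtracking walk, but it also erases visits, so this coupling does not bound $\NB$ from above. One may instead start from hitting times, since for any non-empty $U\subset V$,
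\begin{equation}\label{eq:IE}
\max_{v\in U}T_v=\sum_{\varnothing\neq S\subset U}(-1)^{|S|+1}\,T_S .
\end{equation}
The expectations of $T_S$ for the two walks are related by a simple identity. Because of the signs, however, no termwise inequality is of any use. We will cancel the signs exactly, by an involution, before making any estimate. What survives is a sum along a sequence of vertices, which we call the front.

\subsection{Some facts from electrical networks}\label{sec:recall}

The material of this section is classical (see \cite{AF,LP}); we put it in the geometric form that we need. Give each edge a conductance $c_e>0$ and an arbitrary orientation $(e^-,e^+)$. For $\phi:V\to\R$, set
\[
L\phi(x)=\sum_{y\sim x}c_{xy}(\phi(x)-\phi(y)),\qquad \nabla\phi(e)=\sqrt{c_e}\,(\phi(e^-)-\phi(e^+)),
\]
so that $\ip{\nabla\phi}{\nabla\psi}=\sum_x\phi(x)L\psi(x)$ for the usual scalar product of $\R^E$.

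Let $W$ be the continuous time chain which jumps from $x$ to $y$ at rate $c_{xy}/d_x$. It is reversible with respect to $\pi$. When $c\equiv1$, it has the same expected hitting and cover times as the simple random walk. In this section, hitting times refer to $W$. Put $h_S(x)=\E_xT_S$ and $\Hit(x,v)=h_{\{v\}}(x)$. Thus $h_S=0$ on $S$, and $Lh_S(x)=d_x$ for $x\notin S$.

To each vertex $x$ associate the vector $\hat x=\sqrt m\,\nabla\psi_x\in\R^E$, where $L\psi_x={\bf 1}_x-\pi$. It is the only gradient such that
\begin{equation}\label{eq:repro}
\ip{\hat x}{\nabla\phi}=\sqrt m\,\big(\phi(x)-\pi(\phi)\big)\quad\text{for all }\phi .
\end{equation}
We have $\sum_x\pi(x)\hat x=0$ and $|\hat x-\hat y|^2=mR(x,y)$, where $R$ is the effective resistance.

\begin{lem}\label{lem:b}
Let $b_S=\E_\pi[\widehat W_{T_S}]$. Then $b_S=-\nabla h_S/\sqrt m$, and
\begin{equation}\label{eq:b}
\ip{\hat x}{b_S}=\pi(h_S)-h_S(x)\quad\text{for all }x\in V.
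\end{equation}
In particular $|\hat v|^2=\E_\pi T_v$ and $\Hit(x,v)=\ip{\hat v-\hat x}{\hat v}$. Moreover, for all $u$ and all $v\neq w$,
\begin{equation}\label{eq:angle}
\ip{\hat v-\hat u}{\hat v-\hat w}=|\hat v-\hat w|^2\;\P_u(T_w<T_v).
\end{equation}
\end{lem}

\begin{proof}
By reversibility, the stationary chain spends an expected time $\pi(y)h_S(y)$ at $y$ before $T_S$. By \eqref{eq:repro} and Dynkin's formula,
\[
\ip{b_S}{\nabla\phi}=\sqrt m\,\E_\pi[\phi(W_{T_S})-\phi(W_0)]=-\sqrt m\sum_y\pi(y)h_S(y)\frac{L\phi(y)}{d_y}=-\frac{\ip{\nabla h_S}{\nabla\phi}}{\sqrt m}.
\]
Since $b_S$ is a gradient, this identifies it, and \eqref{eq:b} follows from \eqref{eq:repro}. For $S=\{v\}$ we have $b_S=\hat v$. Finally, as functions of $u$, both sides of \eqref{eq:angle} are harmonic outside $\{v,w\}$, and they agree at $v$ and at $w$.
\end{proof}

\begin{lem}\label{lem:local}
Assume that $G$ is $d$-regular and $c\equiv1$. Put $\lambda=(n-1)^2/n$ and $\theta=(d+1)/(d+3)$. Let $v\neq w$ be two vertices, and let $u$ be a neighbour of $v$.
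\begin{itemize}
\item[$(i)$] $|\hat v|^2\geq\lambda$ and $|\hat v-\hat w|^2\geq 2m/(d+1)$.
\item[$(ii)$] If $u\neq w$, then $\ip{\hat v-\hat u}{\hat v-\hat w}\leq\theta\,|\hat v-\hat w|^2$.
\item[$(iii)$] $1+\Hit(u,v)\leq\theta\,(|\hat v|^2-\lambda)+n+n(d-1)/(4\theta)$.
\item[$(iv)$] $\sum_{e\not\ni v}\big(\hat v(e)-\hat u(e)\big)^2\leq n(d-1)/4$.
\end{itemize}
\end{lem}

\begin{proof}
$(i)$ Apply the Cauchy--Schwarz inequality in \eqref{eq:repro}, first with $\phi={\bf 1}_v$, for which $|\nabla\phi|^2=d$, and then with $\phi={\bf 1}_v-{\bf 1}_w$, for which $|\nabla\phi|^2\leq2d+2$.

$(ii)$ By \eqref{eq:angle}, the left side is $mq$, where $q=R(v,w)\P_u(T_w<T_v)$. The walk started at $v$ visits $v$ on average $dR(v,w)$ times before $T_w$. So $q$ is the probability that its last exit from $v$ before $T_w$ is towards $u$, and therefore $q\leq\P_v(T_u<T_w)$. Using \eqref{eq:angle} again, together with $(i)$,
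\[
|\hat v-\hat w|^2-mq=\ip{\hat w-\hat v}{\hat w-\hat u}=|\hat w-\hat u|^2\,\P_v(T_u<T_w)\geq\frac{2mq}{d+1}.
\]

$(iii)$ The mean return time to $v$ is $n$, so the $d$ numbers $\Hit(z,v)$, $z\sim v$, have average $n-1$. Write $\Hit(u,v)=n-1+y$. Since $\hat v=-\nabla h_{\{v\}}/\sqrt m$,
\[
|\hat v|^2\geq\frac1m\sum_{z\sim v}\Hit(z,v)^2\geq\frac1m\Big(d(n-1)^2+y^2+\frac{y^2}{d-1}\Big)=\lambda+\frac{y^2}{n(d-1)} .
\]
It remains to use $y\leq\theta y^2/(n(d-1))+n(d-1)/(4\theta)$.

$(iv)$ The vector $(\hat v-\hat u)/\sqrt m$ is the unit current from $v$ to $u$. Its energy is $R=R(u,v)$. It carries $R$ along the edge $vu$, and a total of $1-R$ along the $d-1$ other edges at $v$. The sum is thus at most $m\big(R-R^2-(1-R)^2/(d-1)\big)$, whose maximum over $R$ is $m(d-1)/(4d)$.
\end{proof}

\section{Proof of Theorem \ref{theo:reg}}

We take $X$ with initial law $\mu$, and an independent chain $W$ with initial law $\pi$. Each of them orders the vertices by their times of first visit; we call this its \emph{discovery order}. Step 1 is valid for any graph and any conductances. From Step 2 to the end of the section, $G$ is $d$-regular and $c\equiv1$.

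\subsection{Step 1. The front of two orders}

\begin{defi}
Given two total orders on $V$, say that $w$ dominates $v$ if $w$ comes strictly after $v$ in both. For $U\subset V$, let $\Front(U)=(v_1,\dots,v_r)$ be the sequence of elements of $U$ which no element of $U$ dominates, listed increasingly for the first order.
\end{defi}

The front is decreasing for the second order. Its first term $v_1$ is the last element of $U$ for the second order, and $v_r$ is the last element of $U$ for the first order. By convention, any vector evaluated at $v_{r+1}$ is $0$; in particular $\hat v_{r+1}=0$. Denote by $\min_1S$ and $\min_2S$ the first element of $S$ in each order.

\begin{lem}\label{lem:front}
For any non-empty $U$, and any maps $\alpha,\alpha'$ from $U$ to a Euclidean space,
\[
\sum_{\varnothing\neq S\subset U}(-1)^{|S|+1}\ip{\alpha({\textstyle\min_1}S)}{\alpha'({\textstyle\min_2}S)}
=\sum_{j=1}^r\ip{\alpha(v_j)}{\alpha'(v_j)-\alpha'(v_{j+1})} .
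\]
\end{lem}

\begin{proof}
Suppose that $w\in U$ dominates $v\in U$. On the sets $S$ containing $v$, adding or removing $w$ is an involution which changes the sign and preserves both minima. So $v$ can be deleted from $U$ without changing the left side. The front does not change either, because domination is transitive.

We may therefore assume that $U=\{v_1,\dots,v_r\}$. If $i$ and $j$ are the smallest and largest indices present in $S$, then $\min_1S=v_i$ and $\min_2S=v_j$. For fixed $i$ and $j\geq i+2$, the terms cancel upon adding or removing $v_{i+1}$. Only the sets $\{v_j\}$ and $\{v_j,v_{j+1}\}$ remain.
\end{proof}

The next formula is a form of Matthews' record argument \cite{Mat}. A related identity, in terms of commute times, is due to Kahn, Kim, Lov\'asz and Vu \cite{KKLV}. What matters here is that the first order is arbitrary.

\begin{pro}\label{pro:energy}
Let the second order be the discovery order of $W$, and let the first be any order, possibly random, independent of $W$. For any non-empty $U$, the expected time taken by $W$ to cover $U$ is
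\begin{equation}\label{eq:energy}
\frac12\,\E\Big[|\hat v_1|^2+\sum_{j=1}^{r-1}|\hat v_j-\hat v_{j+1}|^2+|\hat v_r|^2\Big],\quad\text{where }(v_1,\dots,v_r)=\Front(U).
\end{equation}
\end{pro}

\begin{proof}
Condition on the first order. Since $\min_1S\in S$ and $\min_2S=W_{T_S}$, formula \eqref{eq:b} gives $\pi(h_S)=\E\ip{\widehat{\min_1S}}{\widehat{\min_2S}}$. By \eqref{eq:IE} and Lemma \ref{lem:front}, the expected time is $\E\sum_j\ip{\hat v_j}{\hat v_j-\hat v_{j+1}}$. Expanding the squares shows that this is \eqref{eq:energy}.
\end{proof}

\begin{cor}\label{cor:size}
Assume that $G$ is $d$-regular and $c\equiv1$. For orders as in Proposition \ref{pro:energy} and any $U\subset V$,
\begin{equation}\label{eq:size}
\E|\Front(U)|\leq\frac{d+1}{m}\,\Cov(\pi)+\frac1n .
\end{equation}
Furthermore,
\begin{equation}\label{eq:mat}
\Cov(\pi)\geq\lambda+\frac{nd}{d+1}(H_n-1).
\end{equation}
\end{cor}

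\begin{proof}
We may assume $U\neq\varnothing$. By \eqref{eq:energy} and Lemma \ref{lem:local}$(i)$,
\[
\Cov(\pi)\geq\lambda+\frac m{d+1}\big(\E|\Front(U)|-1\big).
\]
Since $d\leq n-1$, we have $(d+1)\lambda/m\geq1-1/n$, which gives \eqref{eq:size}. For \eqref{eq:mat}, take $U=V$ and a uniform first order. The size of the front is then the number of records of a uniform permutation, and has mean $H_n$.
\end{proof}

\subsection{Step 2. Hitting times of the non-backtracking walk}

For $v\neq X_0$, let $p(v)$ be the vertex from which $X$ enters $v$ for the first time. Thus $p(v)$ is the parent of $v$ in the first entrance tree of $X$. Set
\[
\eps_v=\hat v-\widehat{p(v)}\ \text{ for }v\neq X_0,\qquad \eps_{X_0}=0,\qquad\beta=\frac1{d-2}.
\]
For a non-empty $S$, let $\tau_S$ be the hitting time of $S$ by $X$, and define
\[
a_S=\E\big[\widehat X_{\tau_S}+\beta\eps_{X_{\tau_S}}-\widehat X_0\big],\qquad D_S=\E\ip{\eps_{X_{\tau_S}}}{b_S}.
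\]
The martingale in the next proof is a form of the classical linear recursion for the number of non-backtracking paths (see \cite{ABLS}).

\begin{lem}\label{lem:hit}
The expectation $\E\tau_S$ is finite, and
\begin{align}
d\,\E\tau_S-\mu(V\setminus S)&=(d-2)\ip{a_S}{\hat v}\quad\text{for every }v\in S,\label{eq:h0}\\
d\,\E\tau_S-\mu(V\setminus S)&=(d-2)\,\mu(h_S)+D_S,\label{eq:h1}\\
D_S&=\mu(h_S)-\sum_{e:\,e\cap S=\varnothing}a_S(e)\,b_S(e).\label{eq:h2}
\end{align}
\end{lem}

\begin{proof}
For $\phi:V\to\R$, set $F_0=\phi(X_0)$, and $F_t=\phi(X_t)+\beta(\phi(X_t)-\phi(X_{t-1}))$ for $t\geq1$. As $1+\beta=(d-1)\beta$,
\[
F_{t+1}=\phi(X_t)+(d-1)\beta\,\big(\phi(X_{t+1})-\phi(X_t)\big).
\]
Averaging over the $d-1$ choices of $X_{t+1}$ (or the $d$ choices, if $t=0$), we get
\[
\E[F_{t+1}-F_t\mid X_0,\dots,X_t]=-\beta\,\omega_t\,L\phi(X_t),
\]
where $\omega_0=1-1/d$ and $\omega_t=1$ for $t\geq1$. For $\phi=h_S$, the process $F$ is bounded, and its drift is at most $-\beta(d-1)$ before $\tau_S$. Hence $\E\tau_S<\infty$.

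Put $g(y)=\E\sum_{t<\tau_S}\omega_t{\bf 1}_{X_t=y}$. This function vanishes on $S$, and $d\sum_yg(y)$ is the left side of \eqref{eq:h0}. By \eqref{eq:repro} and optional stopping, for every $\phi$,
\[
\ip{a_S}{\nabla\phi}=\sqrt m\,\E[F_{\tau_S}-F_0]=-\beta\sqrt m\,\ip{\nabla g}{\nabla\phi}.
\]
So $a_S=-\beta\sqrt m\,\nabla g$. For $v\in S$, formula \eqref{eq:repro} gives $\ip{a_S}{\hat v}=\beta m\,\pi(g)=\beta d\sum_yg(y)$, which is \eqref{eq:h0}.

The vector $b_S$ is a convex combination of the $\hat v$, $v\in S$, so it may replace $\hat v$ in \eqref{eq:h0}. By \eqref{eq:b},
\begin{equation}\label{eq:ab}
\ip{a_S}{b_S}=\mu(h_S)+\beta D_S\qquad\text{and}\qquad D_S=\E\big[h_S(X_{\tau_S-1})\,;\,\tau_S\geq1\big].
\end{equation}
The first equality proves \eqref{eq:h1}.

For \eqref{eq:h2}, we compute the contribution to $\ip{a_S}{b_S}$ of the edges which meet $S$. We have $a_S(e)b_S(e)=\beta\,\nabla g(e)\nabla h_S(e)$. This is $0$ if $e\subset S$, and it is $\beta g(y)h_S(y)$ if $e=\{y,z\}$ with $y\notin S$ and $z\in S$. Before time $\tau_S$ the walk cannot have come from $z$, so a step from $y$ to $z$ is never forbidden, and has probability $\omega_t/(d-1)$. The walk therefore enters $S$ through $(y,z)$ with probability $g(y)/(d-1)$. By the second equality of \eqref{eq:ab}, the edges meeting $S$ contribute $\beta(d-1)D_S=(1+\beta)D_S$. Subtracting this from the first equality gives \eqref{eq:h2}.
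\end{proof}

\subsection{Two formulas for the cover time}

From now on, unless stated otherwise, the first order is the discovery order of $X$ and the second is that of $W$. Define $B(\mu)$ by
\begin{equation}\label{eq:defB}
d\,\NB(\mu)=(d-2)\,\Cov(\mu)+1+B(\mu).
\end{equation}
For an edge $e$, let $V\setminus e$ be the set of vertices other than its two ends.

\begin{pro}\label{pro:two}
Write $\Front(V)=(v_1,\dots,v_r)$ and $\Front(V\setminus e)=(v^e_1,\dots,v^e_{r(e)})$. Then
\begin{align}
B(\mu)&=\E\sum_{j=1}^r\ip{\eps_{v_j}}{\hat v_j-\hat v_{j+1}},\label{eq:B1}\\
B(\mu)&=\Cov(\mu)-\sum_{e\in E}\E\sum_{j=1}^{r(e)}\big(\hat v^e_j+\beta\eps_{v^e_j}-\widehat X_0\big)(e)\cdot\big(\hat v^e_j-\hat v^e_{j+1}\big)(e).\label{eq:B2}
\end{align}
\end{pro}

\begin{proof}
Multiply \eqref{eq:h1} by $(-1)^{|S|+1}$ and sum over the non-empty sets $S$. For each $x$, the signs of the non-empty subsets of $V\setminus\{x\}$ add up to $1$. With \eqref{eq:IE}, this gives $B(\mu)=\sum_S(-1)^{|S|+1}D_S$.

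By independence, $D_S=\E\ip{\eps_{\min_1S}}{\widehat{\min_2S}}$. So \eqref{eq:B1} follows from Lemma \ref{lem:front}, applied to each realization of the two walks.

For \eqref{eq:B2}, use \eqref{eq:h2} and exchange the sums over $S$ and $e$. By independence, $a_S(e)b_S(e)=\E[\alpha(\min_1S)\,\alpha'(\min_2S)]$, where $\alpha(v)=(\hat v+\beta\eps_v-\widehat X_0)(e)$ and $\alpha'(v)=\hat v(e)$. Now apply Lemma \ref{lem:front} to $U=V\setminus e$.
\end{proof}

The first formula gives the lower bound, and an upper bound which is efficient for small $d$.

\begin{pro}\label{pro:small}
For every $\mu$, we have $B(\mu)\geq0$ and
\[
1+B(\mu)\leq2\theta\,\big(\Cov(\pi)-\lambda\big)+n+\frac{n(d-1)}{4\theta}.
\]
\end{pro}

\begin{proof}
Consider a term of \eqref{eq:B1} with $j<r$. It is $0$ if $v_j=X_0$. Otherwise $X$ discovers $p(v_j)$ before $v_j$, and $v_{j+1}$ after $v_j$, so that $p(v_j)\neq v_{j+1}$. By \eqref{eq:angle} and Lemma \ref{lem:local}$(ii)$, the term lies between $0$ and $\theta|\hat v_j-\hat v_{j+1}|^2$.

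The last term is $\Hit(p(v_r),v_r)$. It is positive, and Lemma \ref{lem:local}$(iii)$ bounds it. Altogether,
\[
1+B(\mu)\leq\theta\,\E\Big[\sum_{j<r}|\hat v_j-\hat v_{j+1}|^2+|\hat v_r|^2-\lambda\Big]+n+\frac{n(d-1)}{4\theta}.
\]
By Proposition \ref{pro:energy}, the expectation equals $2\,\Cov(\pi)-\E|\hat v_1|^2-\lambda$, which is at most $2(\Cov(\pi)-\lambda)$.
\end{proof}

\subsection{The sampling trick}

In \eqref{eq:B2}, each edge has its own front. However, all these fronts are made of vertices which have at most two dominators. We count such vertices by the random sampling method of Clarkson and Shor \cite{CS}.

\begin{lem}\label{lem:CS}
Let $M$ be the number of vertices dominated by at most two vertices. Then
\[
\E M\leq\frac{27}4\Big(\frac{d+1}m\,\Cov(\pi)+\frac1n\Big).
\]
\end{lem}

\begin{proof}
Form a set $U$ by keeping each vertex with probability $1/3$, independently of everything else. A vertex with $k\leq 2$ dominators belongs to $\Front(U)$ with probability $\frac13(\frac23)^k\geq\frac4{27}$. Hence $\frac4{27}\E M\leq\E|\Front(U)|$, and \eqref{eq:size} applies conditionally on $U$.
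\end{proof}

\begin{pro}\label{pro:large}
We have $B(\pi)\leq\Cov(\pi)+\gamma_d(\Cov(\pi)+1)$ and, for every vertex $x$,
\[
B(x)\leq\Cov(x)+\tfrac12|\hat x|^2+\gamma_d\,(\Cov(\pi)+1).
\]
\end{pro}

\begin{proof}
Fix $e$, and abbreviate $z_j=\hat v^e_j(e)$, $\xi_j=\eps_{v^e_j}(e)$ and $z_0=\widehat X_0(e)$. Since $z_{r(e)+1}=0$, the inner sum of \eqref{eq:B2} equals
\[
\frac{z_1^2}2-z_0z_1+\sum_{j=1}^{r(e)}\Big(\frac{(z_j-z_{j+1})^2}2+\beta\xi_j(z_j-z_{j+1})\Big)
\ \geq\ \frac{z_1^2}2-z_0z_1-\frac{\beta^2}2\sum_{j=1}^{r(e)}\xi_j^2 .
\]
The vertex $v_1^e$ is the last vertex of $V\setminus e$ discovered by $W$, so $z_1$ is independent of $z_0$. If $\mu=\pi$, then $\E z_0=0$, and $z_1^2/2-z_0z_1$ has a non-negative mean. If $X_0=x$, then $z_1^2/2-z_0z_1\geq-\hat x(e)^2/2$, and these bounds add up over $e$ to $-|\hat x|^2/2$.

It remains to bound the sum over $e$ of the last terms. If $v\in\Front(V\setminus e)$, then $v\notin e$ and every dominator of $v$ is an end of $e$. So $v$ is one of the $M$ vertices of Lemma \ref{lem:CS}. By Lemma \ref{lem:local}$(iv)$,
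\[
\sum_{e}\sum_{v\in\Front(V\setminus e)}\eps_v(e)^2\leq M\max_v\sum_{e\not\ni v}\eps_v(e)^2\leq\frac{n(d-1)}4\,M .
\]
After multiplication by $\beta^2/2$, the expectation is at most
\[
\frac{27(d-1)}{32(d-2)^2}\Big(\frac{d+1}d\,\Cov(\pi)+1\Big)\leq\gamma_d\,(\Cov(\pi)+1).\qedhere
\]
\end{proof}

\subsection{Conclusion: proof of Theorem \ref{theo:reg}}

In view of \eqref{eq:defB}, the inequality $B(\mu)\geq0$ gives \eqref{eq:lower}, and Proposition \ref{pro:large} gives \eqref{eq:refined}. For \eqref{eq:main}, complete graphs are treated in Remark \ref{rem:K}, so assume that $G$ is not complete. It suffices to prove that
\begin{equation}\label{eq:goal}
1+B(\pi)<2\,\Cov(\pi)\qquad\text{and}\qquad1+B(x)<2\,\tc\ \text{ for every }x .
\end{equation}

\paragraph{The case $d\in\{3,4\}$.} Here $n\geq6$, so $\lambda/n\geq25/36$ and $H_n-1\geq29/20$. By Proposition \ref{pro:small} and \eqref{eq:mat}, for every $\mu$,
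\begin{align*}
\frac{2\,\Cov(\pi)-1-B(\mu)}n&\geq\frac{2\lambda+2(1-\theta)(\Cov(\pi)-\lambda)}n-1-\frac{d-1}{4\theta}\\
&\geq\frac{25}{18}+\frac{29\,d}{5(d+1)(d+3)}-1-\frac{(d-1)(d+3)}{4(d+1)} .
\end{align*}
The last expression is $\frac{25}{18}+\frac{29}{40}-\frac74=\frac{131}{360}$ for $d=3$, and $\frac{25}{18}+\frac{116}{175}-\frac{41}{20}=\frac{11}{6300}$ for $d=4$. Both are positive. Since $\Cov(\pi)\leq\tc$, this proves \eqref{eq:goal}.

\paragraph{The case $d\geq5$.} Here $n\geq7$ and $\gamma_d\leq\gamma_5=9/20$. By \eqref{eq:mat},
\[
\tc\geq\Cov(\pi)\geq n\Big(\frac{36}{49}+\frac56(H_7-1)\Big)>2n\geq14 .
\]
Proposition \ref{pro:large} gives first $1+B(\pi)\leq\frac{29}{20}(\Cov(\pi)+1)<2\,\Cov(\pi)$. Next, $|\hat x|^2=\frac1n\sum_{y\neq x}\Hit(y,x)\leq(1-\frac1n)\tc$, so that
\[
1+B(x)\leq\tc+\frac12\Big(1-\frac1n\Big)\tc+\frac9{20}\tc+\frac{29}{20}
=2\,\tc-\Big(\frac{\tc}{20}+\frac{\tc}{2n}-\frac{29}{20}\Big).
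\]
The last parenthesis exceeds $\frac{14}{20}+1-\frac{29}{20}>0$. This proves \eqref{eq:goal}, and the theorem. \qed

\begin{cor}\label{cor:torus}
On the torus $(\Z/N\Z)^2$, we have $\tnb\sim\frac2\pi(N\log N)^2$ as $N\to\infty$.
\end{cor}

\begin{proof}
Dembo, Peres, Rosen and Zeitouni \cite{DPRZ} proved that the time taken by the simple walk to cover the torus, divided by $(N\log N)^2$, tends to $4/\pi$ in probability. With \eqref{eq:lower} and $d=4$, this gives the lower bound.

For the upper bound, replace the second order by a uniform one, independent of $X$. Use \eqref{eq:h0} with $v=\min_2S$, sum with signs, and apply Lemma \ref{lem:front}. With $v_0=X_0$, a summation by parts gives
\[
d\,\NB(x)=1+\E\sum_{j=1}^r\Big((d-2)\,\Hit(v_{j-1},v_j)+\ip{\eps_{v_j}}{\hat v_j-\hat v_{j+1}}\Big).
\]
By \eqref{eq:angle}, $\ip{\eps_v}{\hat v-\hat w}\leq|\eps_v|^2\leq m$ for every $w$. Averaging over $w$ gives also $\ip{\eps_v}{\hat v}\leq m$. Since $\E r=H_n$,
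\[
4\,\tnb\leq1+H_n\big(2\max_{x,y}\Hit(x,y)+m\big).
\]
We conclude with $H_n\sim2\log N$, $m=4N^2$ and the classical estimate $\max_{x,y}\Hit(x,y)\sim\frac2\pi N^2\log N$ (see \cite{AF}).
\end{proof}

\section{Proof of Theorem \ref{theo:gen} by a change of conductances}

On an irregular graph, the non-backtracking walk is no longer tied to the simple walk, but to a weighted one; see Anantharaman \cite{Ana} for spectral relations of this kind. Take
\[
c_{xy}=\Big(1-\frac1{d_x}-\frac1{d_y}\Big)^{-1}\in\Big[1,\frac\delta{\delta-2}\Big].
\]
We put a tilde on the objects of Section \ref{sec:recall} built from these conductances, writing $\tilde x$ for the vectors, and $\widetilde\Cov(\mu)$ for the expected cover time of $\widetilde W$. The notations $W$, $\hat x$ and $\Cov$ are kept for unit conductances.

\begin{lem}\label{lem:comp}
For every $v$, we have $\frac{\delta-2}\delta\leq|\tilde v|^2\leq\widetilde\Cov(\pi)$. Moreover,
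\[
\frac{\delta-2}\delta\,\Cov(\pi)\leq\widetilde\Cov(\pi)\leq\Cov(\pi),\qquad\tc\leq2\,\Cov(\pi),\qquad\max_x\widetilde\Cov(x)\leq2\,\widetilde\Cov(\pi).
\]
\end{lem}

\begin{proof}
For a function $\nu$ on $V$ with zero sum, \eqref{eq:repro} gives
\[
\Big|\sum_x\nu(x)\tilde x\Big|^2=m\max_\phi\Big(2\sum_x\nu(x)\phi(x)-\sum_{\{x,y\}\in E}c_{xy}(\phi(x)-\phi(y))^2\Big),
\]
and likewise for unit conductances. Hence $|\tilde v|^2/|\hat v|^2$ and $|\tilde v-\tilde w|^2/|\hat v-\hat w|^2$ lie in $[\frac{\delta-2}\delta,1]$.

Each neighbour of $v$ has degree at least $3$, so $\pi(v)\leq1/4$. Taking $\phi={\bf 1}_v$ in \eqref{eq:repro}, we get $|\hat v|^2\geq(1-\pi(v))^2/\pi(v)\geq1$, whence the lower bound on $|\tilde v|^2$. The upper bound holds because $|\tilde v|^2$ is a mean hitting time from $\pi$.

Now form the front of $V$ with the discovery orders of independent stationary chains $W$ and $\widetilde W$. Exchanging the two orders reverses the front, which leaves \eqref{eq:energy} unchanged. So Proposition \ref{pro:energy} expresses both $\Cov(\pi)$ and $\widetilde\Cov(\pi)$ through this same random front, and they can be compared term by term.

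Finally, by \eqref{eq:IE}, \eqref{eq:b} and Lemma \ref{lem:front} with $\alpha$ constant,
\[
\Cov(x)-\Cov(\pi)=-\E\ip{\hat x}{\hat f},
\]
where $f$ is the last vertex discovered by $W$. This is at most $\max_y|\hat y|^2\leq\Cov(\pi)$. The same argument applies to $\widetilde W$.
\end{proof}

\begin{lem}\label{lem:gen}
For every $\mu$,
\[
\widetilde\Cov(\mu)\leq\NB(\mu)\leq\widetilde\Cov(\mu)+\frac3{\delta-2}\,\widetilde\Cov(\pi).
\]
\end{lem}

Theorem \ref{theo:gen} follows from these two lemmas. Its first statement is the case $\mu=\pi$. For the second,
\[
\tnb\leq5\,\widetilde\Cov(\pi)\leq5\,\tc\qquad\text{and}\qquad\tnb\geq\NB(\pi)\geq\tfrac13\Cov(\pi)\geq\tfrac16\tc .
\]

\begin{proof}[Proof of Lemma \ref{lem:gen}]
For a directed edge $(u,v)$, put $\beta(u,v)=c_{uv}/d_v$, which is at most $1/(\delta-2)$. Given $\phi$, set $F_0=\phi(X_0)$ and
\[
F_t=\phi(X_t)+\beta(X_{t-1},X_t)\big(\phi(X_t)-\phi(X_{t-1})\big),\qquad t\geq1 .
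\]
The conductances are chosen so that $1+\beta(v,w)=c_{vw}(d_v-1)/d_v$. Hence, if $(X_t,X_{t+1})=(v,w)$,
\[
F_{t+1}=\phi(v)+\frac{d_v-1}{d_v}\,c_{vw}\big(\phi(w)-\phi(v)\big).
\]
Averaging over the allowed $w$, the conditional mean of $F_{t+1}-F_t$ is $-\widetilde L\phi(v)/d_v$ for $t\geq1$, and $-(1-1/d_v)\widetilde L\phi(v)/d_v$ for $t=0$.

Take $\phi=\tilde h_S$. As in Lemma \ref{lem:hit}, $\E\tau_S$ is finite, and optional stopping with \eqref{eq:b} gives
\[
\E\tau_S=\mu(\tilde h_S)+\E\big[{\bf 1}_{X_0\notin S}/d_{X_0}\big]+\E\ip{\zeta_{X_{\tau_S}}}{\tilde b_S},
\]
where $\zeta_v=\beta(p(v),v)\big(\tilde v-\widetilde{p(v)}\big)$ and $\zeta_{X_0}=0$. Sum with signs, and apply Lemma \ref{lem:front} to the discovery orders of $X$ and of an independent stationary $\widetilde W$:
\begin{equation}\label{eq:gen}
\NB(\mu)=\widetilde\Cov(\mu)+\E\big[1/d_{X_0}\big]+\E\sum_{j=1}^r\ip{\zeta_{v_j}}{\tilde v_j-\tilde v_{j+1}} .
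\end{equation}
By Lemma \ref{lem:b}, every term of the sum is non-negative, which proves the lower bound. By \eqref{eq:angle}, Proposition \ref{pro:energy} and Lemma \ref{lem:comp}, the last expectation in \eqref{eq:gen} is at most
\[
\frac1{\delta-2}\,\E\Big[\sum_{j<r}|\tilde v_j-\tilde v_{j+1}|^2+|\tilde v_r|^2-\ip{\widetilde{p(v_r)}}{\tilde v_r}\Big]
\leq\frac{3\,\widetilde\Cov(\pi)-\E|\tilde v_1|^2}{\delta-2}\leq\frac{3\,\widetilde\Cov(\pi)}{\delta-2}-\frac1\delta .
\]
Since $\E[1/d_{X_0}]\leq1/\delta$, the upper bound follows.
\end{proof}

\end{document}
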